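# Two arithmetic progressions: a short proof of Oller's lower bounds for universal quadratic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oller recently proved lower bounds for the ranks of universal quadratic lattices over totally real cubic fields of signature rank 3 or 2. We give a short proof of stronger bounds, using two arithmetic progressions attached to a single integral basis. We also give a short proof of his theorem on primitive fields of arbitrary degree.

## 1. Introduction

Let $K$ be a totally real field of degree $d\ge2$, with discriminant $D$, ring of integers $\mathcal O$ and codifferent $\mathcal O^\vee=\{\gamma\in K:\operatorname{Tr}(\gamma\mathcal O)\subseteq\mathbb Z\}$. We write $\alpha_1,\dots,\alpha_d$ for the real conjugates of $\alpha\in K$, and $\alpha\succ0$ if they are all positive. Their signs form the *signature* of $\alpha$. The *signature rank* of $K$ is the $\mathbb F_2$-dimension of the group of signatures of units. Fields are counted up to isomorphism.

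A totally positive definite quadratic $\mathcal O$-lattice $(\Lambda,Q)$ with values in $\mathcal O$ is *universal* if it represents every $\alpha\succ0$ in $\mathcal O$. It is *classical* if the bilinear form $\frac12(Q(v+w)-Q(v)-Q(w))$ also takes values in $\mathcal O$. Let $R(K)$ be the least rank of a universal lattice, and $R_{\rm cls}(K)$ the least rank of a classical universal lattice.

### Known results

Yatsyna [Y1] showed that these ranks are large whenever
$$n(K)=\sup_{\delta\in\mathcal O^\vee,\ \delta\succ0}\#\{\alpha\in\mathcal O:\ \alpha\succ0,\ \operatorname{Tr}(\delta\alpha)=1\}$$
is large. Kala and Tinková [KT] applied this to the simplest cubic fields, and Yatsyna [Y2] has recently applied it to subfields of cyclotomic fields of prime conductor. The best general results, due to Oller [O, Theorems 1.1–1.3], are the following.

**Theorem A.** *If $K$ is cubic of signature rank 3, then*
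$$R_{\rm cls}(K)\ge\frac{\sqrt7\,D^{1/4}-5}{12},\qquad R(K)\ge\frac{7^{1/4}D^{1/8}-\sqrt5}{6\sqrt2}.$$
*The factor $\sqrt2$ may be omitted if $D\ge D_0=17\,405\,939\,540$.*

**Theorem B.** *Let $\psi(D)\to+\infty$. When ordered by discriminant, 100% of the totally real cubic fields of signature rank 2 satisfy $R_{\rm cls}(K)\ge D^{1/4}/\psi(D)$ and $R(K)\ge D^{1/8}/\psi(D)$.*

**Theorem C.** *Suppose that $K$ is primitive (its only subfields are $\mathbb Q$ and $K$), and that $\mathcal O^\vee=\delta\mathcal O$ with $\delta\succ0$. Then*
$$R_{\rm cls}(K)\ge\frac{D^{1/2}}{d!}-O_d\Big(D^{\frac12-\frac1{d(d-1)}}\Big),\qquad R(K)\ge\frac{D^{1/4}}{d\sqrt{(d-1)!}}-O_d\Big(D^{\frac14-\frac1{2d(d-1)}}\Big).$$

I know of no proofs other than Oller's. For Theorem A he uses the Delone–Faddeev correspondence, Wood's basis of the codifferent, Mordell's theorem on minima of binary cubic forms, a lattice-width estimate, and planar lattice-point inequalities, including Bohnert's. For Theorem B he replaces Mordell's theorem by continued fractions, a compactness argument, and the equidistribution of shapes of cubic fields.

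### What is new

We prove the following three statements and deduce Theorems A, B and C from them in full.

**Theorem 1.** *If $K$ is cubic of signature rank 3, then $n(K)>D^{1/4}-2$. Hence $R_{\rm cls}(K)>(D^{1/4}-2)/3$.*

**Theorem 2.** *Let $1\le M\le X^{1/4}$. The number of totally real cubic fields of signature rank at least 2 with $X<D\le2X$ and $n(K)\le M$ is*
$$O\big(M^2X^{1/2}\log(2X/M^4)\big),$$
*with an absolute implied constant.*

**Theorem 3.** *Under the hypotheses of Theorem C,*
$$n(K)\ge\frac{\sqrt D}{(d-1)!}\Big(1-O_d\big(D^{-\frac1{d(d-1)}}\big)\Big).$$

The main novelty is the proof in the cubic case. We write down the required elements $\alpha$ explicitly, and Theorem 1 follows by adding two inequalities. Theorem 2 follows by counting integer polynomials in a box. None of the tools listed above is needed, apart from the fact that a cubic field is determined by its index form, which we prove in a few lines.

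The conclusions are also stronger. Theorem 1 raises the constant $\sqrt7/12$ to $1/3$. Theorem 2 makes Theorem B quantitative. For example, with Lemma 4 it shows that only $O_r(X^{1/2}\log X)$ cubic fields of signature rank at least 2 with $X<D\le 2X$ have $R(K)\le r$.

Theorem 3 is a case of [O, Proposition 2.1], and here the simplification is more modest. We keep Oller's discriminant inequality and replace Davenport's lemma by rounding coordinates.

### Inputs and credits

We use two classical facts about lattices: the ADE classification of root systems and, for Theorem 3 only, Hermite's reduced bases. To express Theorem 2 as a percentage we need to know that there are $\gg X$ cubic fields of signature rank 2 with $D\le X$. This follows from [DH] and [BV]; Oller also uses [BV] for this purpose.

Lemma 4 is due to Yatsyna [Y1, Y2], and we include its proof. Correcting the signs of a trace-zero element of $\mathcal O^\vee$ by a unit is Oller's idea. Lemma 5 is a construction in the tradition of Klein's polygons and Voronoi's reduction. Our progressions are analogues of the quadratic ones in [KT, §3]. Counting cubic fields through binary cubic forms goes back to Davenport and Heilbronn [DH]. Shrinking a simplex, as in §5, is a standard device also used in [Y2, §4].

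## 2. From $n(K)$ to ranks

**Lemma 4.** *We have*
$$n(K)\le d\,R_{\rm cls}(K),\qquad n(K)\le2\,(d\,R(K))^2,\qquad n(K)\le(d\,R(K))^2+56.$$

*Proof.* Let $(\Lambda,Q)$ be universal of rank $r$, and let $\delta\in\mathcal O^\vee$ be totally positive. Then $q=\operatorname{Tr}(\delta Q)$ is a positive definite integer-valued form on $\Lambda\cong\mathbb Z^N$, where $N=dr$. Each $\alpha\succ0$ in $\mathcal O$ with $\operatorname{Tr}(\delta\alpha)=1$ is represented by a pair $\pm v$ with $q(v)=1$. Different $\alpha$ give different pairs.

If $\Lambda$ is classical, the bilinear form of $q$ is integral. By Cauchy–Schwarz, different pairs are then orthogonal, so there are at most $N$ of them.

In general, the vectors with $q(v)=1$ are the roots of the even lattice $(\Lambda,2q)$. They form an orthogonal union of root systems of types $A,D,E$ [CS, Chapter 4]. A component of rank $m$ has at most $m^2$ pairs of roots, except for $E_7$, with $63$ pairs, and $E_8$, with $120=8^2+56$. So there are at most $2N^2$ pairs. If $e$ components are of type $E_7$ or $E_8$, there are also at most $N^2-49e(e-1)+56e\le N^2+56$ pairs. ∎

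## 3. Two progressions

In this section and the next, $K$ is cubic. Put
$$\pi(\alpha)=(\alpha_1-\alpha_3,\ \alpha_2-\alpha_3).$$
This map identifies $\mathcal O/\mathbb Z$ with a lattice $L\subset\mathbb R^2$ of covolume $\sqrt D$. To see this, take the matrix of conjugates of an integral basis containing $1$, and subtract the third row from the other two. An irrational element of $K$ has three distinct conjugates, so no nonzero point of $L$ lies on any of the lines $x=0$, $y=0$, $x=y$.

Call an integral basis $1,\theta,\eta$ *reduced*, for the given numbering of the embeddings, if
$$\pi(\theta)=(A,a),\qquad\pi(\eta)=(b,B),\qquad 0<a,b<\min(A,B).$$
In that case $AB-ab=\sqrt D$. Interchanging the first two embeddings, and also $\theta$ and $\eta$, interchanges $(A,a)$ with $(B,b)$. In this way we can always arrange that $A\ge B$.

**Lemma 5.** *A reduced basis exists for every numbering of the embeddings.*

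*Proof.* Choose $(A,a)\in L$ in the sector $0<y<x$ with $A$ minimal. Choose $(b,B)\in L$ in the sector $0<x<y$ with $B$ minimal. Their difference $(A-b,\,a-B)$ satisfies $y<x<A$, so the minimality of $A$ forces $a<B$. Symmetrically, $b<A$.

Consider the closed triangle with vertices $0$, $(A,a)$, $(b,B)$. Apart from the vertices, its points satisfy $0<x<A$ and $0<y<B$. None of these is in $L$, since $y<x$ would contradict the minimality of $A$, and $x<y$ that of $B$. Hence $(A,a),(b,B)$ is a basis of $L$. Lift it to $\theta,\eta\in\mathcal O$. ∎

Given a reduced basis, let $\lambda,\mu\in\mathcal O^\vee$ be the members of the trace-dual basis that correspond to $\theta,\eta$. They have trace zero, and if $\operatorname{Tr}\gamma=0$ then $\operatorname{Tr}(\gamma\alpha)=(\gamma_1,\gamma_2)\cdot\pi(\alpha)$. Inverting a $2\times2$ matrix therefore gives
$$(\lambda_1,\lambda_2)=\frac{(B,-b)}{\sqrt D},\qquad(\mu_1,\mu_2)=\frac{(-a,A)}{\sqrt D}.\tag{1}$$

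**Lemma 6.** *If $K$ has a unit $u$ of signature $(+,+,-)$, then $n(K)>a+b-2$ for every reduced basis.*

*Proof.* Put $\gamma=\lambda+\mu$. By (1), $\gamma_1,\gamma_2>0$. Since $\operatorname{Tr}\gamma=0$, the signature of $\gamma$ is $(+,+,-)$.

We have $\theta_3<\theta_2<\theta_1$ and $\eta_3<\eta_1<\eta_2$. So the elements
$$\theta-m\quad(m\in\mathbb Z,\ \theta_3<m<\theta_2),\qquad\qquad\eta-m\quad(m\in\mathbb Z,\ \eta_3<m<\eta_1)$$
also have signature $(+,+,-)$. The two intervals have irrational endpoints and lengths $a$ and $b$, so we have listed more than $a+b-2$ distinct elements $\alpha$. Each satisfies $\operatorname{Tr}(\gamma\alpha)=1$. Now $\delta=\gamma/u\in\mathcal O^\vee$ and all the elements $u\alpha\in\mathcal O$ are totally positive, and $\operatorname{Tr}(\delta\cdot u\alpha)=1$. ∎

**Proof of Theorem 1.** Take a reduced basis with $A\ge B$. Then $A^2\ge AB>\sqrt D$. Units of all signatures exist, so Lemma 6 gives
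$$n(K)>a+b-2.$$
Now interchange the first and third embeddings. This transforms the coordinates by $(x,y)\mapsto(-x,\,y-x)$. The elements $-\theta$ and $\eta-\theta$ acquire the coordinates
$$(A,\ A-a)\qquad\text{and}\qquad(A-b,\ A+B-a-b).$$
Both $A-a$ and $A-b$ are positive and smaller than both $A$ and $A+B-a-b$. So $1,-\theta,\eta-\theta$ is reduced for the new numbering, and Lemma 6 gives
$$n(K)>(A-a)+(A-b)-2.$$
Adding the two inequalities yields $n(K)>A-2>D^{1/4}-2$. The rank bound follows from Lemma 4. ∎

**Deduction of Theorem A.** We may assume $D\ge49$, since otherwise the asserted bounds are less than $1$. Put $t=D^{1/4}\ge\sqrt7$ and $s=(\sqrt7\,t-5)/4$. Then $n(K)>t-2\ge s$, so Lemma 4 gives $R_{\rm cls}(K)\ge s/3$ and $R(K)\ge\sqrt s/(3\sqrt2)$. If $D\ge D_0$, then $t>300$, so $n(K)-56>t-58\ge s$ and $R(K)\ge\sqrt s/3$. Finally, $\sqrt s\ge(7^{1/4}D^{1/8}-\sqrt5)/2$. ∎

## 4. Counting the exceptions

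In signature rank 2 we can apply Lemma 6 only once. We show that few fields have $a+b$ small.

**Proof of Theorem 2.** Put $Y=\sqrt X$, and let $K$ be one of the fields to be counted. It has a unit whose conjugates are not all of one sign. After changing its sign and renumbering the embeddings, we may assume that its signature is $(+,+,-)$.

Take a reduced basis with $A\ge B$; arranging this preserves the signature $(+,+,-)$. Lemma 6 gives $a+b<M+2\le3M$. Since $M^2\le Y$, it follows that
$$AB=\sqrt D+ab\le4Y,\qquad B\le2\sqrt Y.\tag{2}$$

Consider the index form
$$F(x,y)=\frac{(Ax+by)(ax+By)\big((A-a)x-(B-b)y\big)}{\sqrt D}=f_0x^3+f_1x^2y+f_2xy^2+f_3y^3.$$
Its three linear factors are the differences of the conjugates of $\alpha=x\theta+y\eta$. By Vandermonde's formula, $\pm F$ is the determinant of the coordinates of $1,\alpha,\alpha^2$ in the basis $1,\theta,\eta$. These coordinates lie in $\mathbb Z[x,y]$, so the $f_i$ are integers. Visibly $f_0f_3\ne0$.

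The form $F$ determines $K$. Indeed, $\lambda/\mu$ is irrational and so generates $K$, and by (1) its second conjugate is $-b/A$, a root of $F(x,1)$. Thus $K\cong\mathbb Q[x]/(F(x,1))$, and it suffices to count the forms $F$.

Fix $T=2^j$ with $j\in\mathbb Z$, and suppose that some of our fields have $T\le B<2T$. Put $m=\min(M,T)$. For these fields $a,b\ll m$, $A\ll Y/T$ and $\sqrt D>Y$. Expanding $F$, and using $a<A$ and $b<B$, we get
$$|f_0|\le\frac{A^2a}{Y}\ll\frac{mY}{T^2},\qquad|f_1|\le\frac{3A^2B}{Y}\ll\frac YT,$$
$$|f_2|\le\frac{3AB^2}{Y}\ll T,\qquad|f_3|\le\frac{B^2b}{Y}\ll\frac{mT^2}{Y}.$$
Since $m\le T\le2\sqrt Y$, the last of these four bounds is the smallest, up to a constant factor. Since $|f_3|\ge1$, all four are $\gg1$. The number of possible forms is therefore at most a constant times their product, which is $m^2Y$.

Summing over $T$ and using (2), the number of fields is
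$$\ll Y\sum_{2^j\le2X^{1/4}}\min(M,2^j)^2\ll M^2X^{1/2}\log(2X/M^4).\qquad∎$$

**Deduction of Theorem B.** Fix $0<\varepsilon<1$. For large $X$, apply Theorem 2 with $M=\varepsilon X^{1/4}$, noting that $\varepsilon^2\log(2/\varepsilon^4)\ll\varepsilon$. All but $O(\varepsilon X)$ fields of signature rank 2 with $X<D\le2X$ satisfy $n(K)>\varepsilon D^{1/4}/2$. By Lemma 4, they satisfy
$$R_{\rm cls}(K)\ge\frac{\varepsilon}{6}D^{1/4},\qquad R(K)\ge\frac{\sqrt\varepsilon}{6}D^{1/8}.$$
For large $X$ these imply the inequalities of Theorem B. As $\varepsilon$ is arbitrary, there are $o(X)$ exceptions with $X<D\le2X$. Summing over dyadic ranges, there are $o(X)$ exceptions with $D\le X$.

It remains to bound the size of the whole family from below. The number of totally real cubic fields with $D\le X$ is asymptotic to $X/(12\zeta(3))$ [DH]. At least 50% of them have signature rank at most 2, and at least 75% have signature rank at least 2 [BV, Corollaries 9 and 10]. So $\gg X$ of them have signature rank exactly 2, and the proportion of exceptions tends to zero. ∎

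## 5. Arbitrary degree

We use Hermite's theorem that every Euclidean lattice of rank $k$ has a basis whose product of lengths is at most $2^{k(k-1)/4}$ times the covolume (see [LLL, §1] for this constant).

**Proof of Theorem 3.** Since $\mathcal O^\vee=\delta\mathcal O$ with $\delta\succ0$, it suffices to count the totally positive elements of $\mathcal O^\vee$ of trace $1$. Embed $K$ in $\mathbb R^d$ by its conjugates, so that the trace pairing is the dot product. Put $k=d-1$ and $w=D^{1/(d(d-1))}$. Let $\bar x$ denote the orthogonal projection of $x$ to the hyperplane $\sum x_i=0$.

Every $\omega\in\mathcal O\setminus\mathbb Z$ generates $K$, by primitivity. Hence
$$\sqrt D\le\prod_{i<j}|\omega_i-\omega_j|\le(2|\bar\omega|)^{d(d-1)/2},$$
and so $|\bar\omega|\ge w/2$.

Choose an integral basis $1,\omega^{(1)},\dots,\omega^{(k)}$ such that the $\bar\omega^{(j)}$ form a basis of the lattice $\bar{\mathcal O}\cong\mathcal O/\mathbb Z$ as in Hermite's theorem. Let $\gamma^{(0)},\dots,\gamma^{(k)}$ be the dual basis of $\mathcal O^\vee$. For $j\ge1$, the $\gamma^{(j)}$ have trace zero and are dual to the $\bar\omega^{(j)}$. So $1/|\gamma^{(j)}|$ is the distance from $\bar\omega^{(j)}$ to the span of the other $\bar\omega^{(i)}$. The covolume of $\bar{\mathcal O}$ is at most this distance times the product of the other lengths. Therefore $|\gamma^{(j)}|\,|\bar\omega^{(j)}|\ll_d1$, and
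$$\rho:=\sum_{j=1}^k|\gamma^{(j)}|\ll_d1/w.$$

Write the points of the hyperplane $\sum x_i=1$ as $x=\gamma^{(0)}+\sum_{j=1}^kt_j\gamma^{(j)}$, where $t_j=x\cdot\omega^{(j)}$. We measure volume in the coordinates $t$. The elements of $\mathcal O^\vee$ of trace $1$ are the points with $t\in\mathbb Z^k$. The simplex $\Delta=\{x_i>0\text{ for all }i\}$ has the vertices $t=(\omega_i^{(1)},\dots,\omega_i^{(k)})$ for $1\le i\le d$, so its volume is $\sqrt D/k!$.

Rounding every $t_j$ down to an integer moves $x$ by at most $\rho$. Hence the unit cubes $t+[0,1)^k$ based at the integer points of $\Delta$ cover the smaller simplex $\{x_i>\rho\text{ for all }i\}$. If $d\rho<1$, this is a copy of $\Delta$ scaled by $1-d\rho$. Thus
$$n(K)\ge(1-d\rho)^k\frac{\sqrt D}{k!}\ge(1-kd\rho)\frac{\sqrt D}{k!}.$$
The final lower bound holds trivially if $d\rho\ge1$. ∎

**Deduction of Theorem C.** The bound for $R_{\rm cls}(K)$ is immediate from Lemma 4. That lemma also gives $d\,R(K)\ge\sqrt{n(K)}-8$. Since $\sqrt{\max(1-z,0)}\ge1-z$ for $z\ge0$, we obtain
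$$R(K)\ge\frac{D^{1/4}}{d\sqrt{(d-1)!}}-O_d\Big(1+D^{\frac14-\frac1{d(d-1)}}\Big).$$
This error term has the same order as the one in Theorem C for $d=2$, and smaller order for $d\ge3$. ∎
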